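\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Rigidity and sharp asymptotics for Moser type inequalities]{Rigidity and sharp asymptotics for the Adachi-Tanaka inequality in $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive critical point of the Adachi-Tanaka quotient in the plane is a global maximizer. There is exactly one, up to symmetries, for each exponent $\beta<4\pi$, and none for $\beta\ge4\pi$. To this end we prove that the positive solution of $-\Delta u+au=ue^{u^2}$ in $\R^2$ is unique and nondegenerate for every $a>1$, as conjectured by Majdoub. This was known for least energy solutions, by a computer-assisted proof; our argument covers all positive solutions and uses no computer. We then expand the best constant, as $\beta\to4\pi$, in three explicit terms. This sharpens the bound $C/(1-\beta/4\pi)$ of Cassani, Sani and Tarsi.
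\end{abstract}
\maketitle

\section{Introduction}

On a bounded domain $\Omega\subset\R^2$, Moser's theorem \cite{M} bounds $\int_\Omega e^{\beta u^2}dx$ uniformly over all $u\in H^1_0(\Omega)$ with $\|\nabla u\|_2\le1$, precisely when $\beta\le4\pi$. In the whole plane the $L^2$ norm has to be controlled as well. By the work of Cao \cite{Cao} and Adachi-Tanaka \cite{AT}, the number
\begin{equation}\label{AT}
\sigma_\beta:=\sup_{\substack{u\in H^1(\R^2)\setminus\{0\}\\ \|\nabla u\|_2\le1}}Q_\beta(u),\qquad Q_\beta(u):=\frac1{\|u\|_2^2}\int_{\R^2}\big(e^{\beta u^2}-1\big)\,dx,
\end{equation}
is finite if and only if $\beta<4\pi$. Ruf \cite{R} reached the endpoint by using the full Sobolev norm:
\begin{equation}\label{Ruf}
\sup_{\|\nabla u\|_2^2+\|u\|_2^2\le1}\int_{\R^2}\big(e^{4\pi u^2}-1\big)\,dx<\infty .
\end{equation}
Cassani, Sani and Tarsi \cite{CST} proved that $\sigma_\beta$ is attained for every $\beta\in(0,4\pi)$ (see also \cite{INW}), and that \eqref{Ruf} is equivalent to the estimate
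\begin{equation}\label{CST}
\sigma_\beta\le\frac{C}{1-\beta/4\pi},\qquad 0<\beta<4\pi .
\end{equation}
We strengthen both the attainment theorem and the estimate.

The first part of the paper concerns extremals. Cassani, Zhang and Zhu \cite{CZZ} recently showed that the maximizer of \eqref{AT} is unique up to sign, translation and dilation, and is nondegenerate. Their argument applies to solutions of Morse index one and Dirichlet energy below $4\pi$, and relies on interval arithmetic when $\beta>2\pi$. For uniqueness in the disc see \cite{CLXZ,LS}. We prove that positivity alone is enough.

\begin{thm}\label{T1}
Let $\beta>0$ and let $u$ be a positive critical point of $Q_\beta$ on $\{u\in H^1(\R^2):\|\nabla u\|_2=1\}$. Then $\beta<4\pi$ and $Q_\beta(u)=\sigma_\beta$. For each $\beta\in(0,4\pi)$ there is exactly one such $u$, up to translations and dilations.
\end{thm}

After a rescaling, the Euler-Lagrange equation reads
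\begin{equation}\label{eq}
-\Delta u+au=ue^{u^2}\quad\text{in }\R^2,\qquad u\in H^1(\R^2),
\end{equation}
and Theorem \ref{T1} rests on the following classification.

\begin{thm}\label{T2}
For every $a>1$, equation \eqref{eq} has exactly one positive solution $u_a$ up to translations. It satisfies $\|\nabla u_a\|_2^2<4\pi$, and the kernel in $H^1(\R^2)$ of the linearized operator is spanned by $\partial_1u_a$ and $\partial_2u_a$.
\end{thm}

\noindent Uniqueness and nondegeneracy were conjectured by Majdoub \cite{Ma}, for the equivalent equation $-\Delta u+u=\lambda ue^{u^2}$ with $\lambda=1/a$. He also showed that the Serrin-Tang uniqueness criterion fails for this nonlinearity. The case of least energy solutions is the main theorem of \cite{CZZ}, on which our proof does not depend. We write the linearized equation as a Riccati equation and construct an explicit barrier for it. The key tool is a monotonicity formula which compares an arbitrary solution with the Liouville bubble.

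The second part concerns the constant. Lam, Lu and Zhang \cite{LLZ} proved that the order of growth in \eqref{CST} is correct. The same monotonicity formula gives much more.

\begin{thm}\label{T3}
Let $\e:=1-\beta/4\pi$ and $S:=e^{1-2\gamma}$, where $\gamma$ is Euler's constant. As $\beta\uparrow4\pi$,
\begin{equation}\label{exp}
\frac{\sigma_\beta}{4\pi}=\frac S\e+1+\Big[2\big(1+\zeta(3)\big)S+\frac72\,\zeta(3)-1\Big]\e+O(\e^2).
\end{equation}
\end{thm}

\noindent The number $4\pi S$ is the concentration level of \eqref{Ruf}, computed by Nguyen \cite{Ng}. The work of Chen-Jiang-Lu-Zhu \cite{CJLZ} and Guo-Liu \cite{GL} on $L^2$ perturbations of \eqref{Ruf} gives, by scaling, $\sigma_\beta\le4\pi S/\e+O(1)$, and the second term of \eqref{exp} is implicit in the threshold analysis of \cite{GL}. To our knowledge the full expansion \eqref{exp} is new. Ap\'ery's constant $\zeta(3)$ was found in related expansions by Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}.

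\section{Radial solutions: a comparison with the Liouville bubble}

Fix $a>1$ and put $f(u):=u(e^{u^2}-a)$. Every positive solution of \eqref{eq} is smooth, decays exponentially together with its derivatives and, after a translation, is radial with $u'(r)<0$ for $r>0$; see \cite{GNN} and \cite[Lemma 2.2]{CZZ}. Let $u$ be such a solution. A dot denotes the derivative with respect to $t=\log r$. Set
\[
p:=-\dot u,\quad s:=u^2,\quad E:=r^2e^s,\quad \mu:=(a-1)r^2,\quad X:=\frac pu,\quad k:=\frac{\dot p}p .
\]
The equation is $\dot p=r^2f(u)$, and it gives
\begin{equation}\label{sys}
kX=E-ar^2,\quad \dot s=-2sX,\quad \dot X=X(X+k),\quad \dot k=k(2-k-X)-2sE .
\end{equation}
Let $t_0$ be the time at which $s=\log a$, and put $X_0:=X(t_0)$. Then $k>0$ before $t_0$ and $k<0$ after $t_0$. We shall also use the Pohozaev function
\begin{equation}\label{Poh}
\Pi:=p^2+r^2(e^s-1-as),\qquad \dot\Pi=2r^2(e^s-1-as).
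\end{equation}

\subsection{Consequences of the decay at infinity}

\begin{lem}\label{L1}
The function $X$ increases from $0$ to $+\infty$. Moreover
\begin{equation}\label{out}
\mu\ge m(X):=X^2\,\frac{5X-2}{5X+4},\qquad sE\ge kX+\mu
\end{equation}
for all $t$, and $-kX\ge(1-X_0^2/X^2)\mu$ for $t\ge t_0$.
\end{lem}

\begin{proof}
The energy $\Pi/r^2$ decreases to $0$, so $\Pi>0$. This forces $X\to\infty$. The inequality $se^s\ge e^s-1$ gives both $s\dot X\ge\Pi>0$ and $sE\ge kX+\mu$. For $t\ge t_0$ the function $p$ decreases, so by convexity
\[
\frac{-kX}{\mu}=1-\frac{e^s-1}{a-1}\ge1-\frac s{\log a}\ge1-\frac{X_0^2}{X^2}.
\]

For $X>2/5$ one has $m'(X)(X^2-m(X))>2m(X)$. Indeed, with $z=5X$ this reduces to $z^3-48z+160>0$, and the minimum of this cubic for $z>0$ is $32$. Suppose that $\mu<m(X)$ at some time. Since $\dot X\ge X^2-\mu$, the ratio $m(X)/\mu$ increases from then on. Hence $\dot X\ge6X^2/(5X+4)$, so $\liminf\dot X/X\ge6/5$ and $\mu/X^2\to0$. Thus $\dot X\ge X^2/2$ for large $t$, and $X$ blows up in finite time. This contradicts $u>0$.
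\end{proof}

\subsection{A monotonicity formula}

In this subsection $t<t_0$. Define
\[
Y:=\frac2{X^2}\int_{-\infty}^tX^2\,dt,\quad D:=XY,\quad \eta:=\frac a{e^s-a},\quad \Gamma:=\frac2X\int_{-\infty}^tp^2\,d\eta\ge0 .
\]
Then
\begin{equation}\label{id}
X(2-k-D)=p^2+\int_{-\infty}^t\eta\,d(p^2),
\end{equation}
because both sides vanish at $-\infty$ and have derivative $2sXE$. In particular $k+D<2$, and we may set
\[
\nu:=\frac k{2-D}\in(0,1),\qquad\theta:=1-\nu,\qquad H:=X(2-D),\qquad W:=\frac1\nu-Y .
\]
Integrating by parts in \eqref{id} gives $2sE=2k(2-k-D)+k\Gamma$. Together with \eqref{sys} this yields
\begin{equation}\label{red}
\begin{gathered}
\dot k=k(k-2+2D-X-\Gamma),\qquad \dot D=H-kD=H(1-\nu Y)=kXW,\\
\dot Y=2(1-D)-2kY,\qquad \dot H=2\nu H,\qquad \dot\theta=\nu\big[2\theta(1-D)+\Gamma\big].
\end{gathered}
\end{equation}
As $t\to-\infty$ we have $X=O(r^2)$, $k=2+O(r^2)$ and $Y\to1/2$.

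If one formally puts $D=\Gamma=0$ in the equations for $Y$ and $\theta$, which corresponds to the Liouville bubble, one finds $Y=Y_0(\theta)$, where
\[
Y_0(\theta):=\frac{-\log(1-\theta)-\theta}{\theta^2}=\sum_{n\ge0}\frac{\theta^n}{n+2}.
\]

\begin{lem}\label{L2}
The function $G:=\theta^2(Y_0(\theta)-Y)=-\log\nu-\theta-\theta^2Y$ satisfies
\begin{equation}\label{mono}
\dot G=2\theta^2\nu DY+\theta(1-2\nu Y)\Gamma .
\end{equation}
Moreover $G\ge0$ and $\nu Y\le1/2$. In particular $D$ and $G$ are increasing.
\end{lem}

\begin{proof}
Since $\partial G/\partial\theta=\theta(1-2\nu Y)/\nu$, formula \eqref{mono} follows from \eqref{red}. The power series shows that $2\nu Y_0\le1$. Hence $1-2\nu Y\ge2\nu G/\theta^2$ and $\dot G\ge(2\nu\Gamma/\theta)G$. By \eqref{id} we have $\theta\ge p^2/(2X)$, so $\Gamma/\theta\le4(\eta-\eta(-\infty))=O(r^2)$ is integrable at $-\infty$. As $G(-\infty)=0$, Gronwall's lemma gives $G\ge0$. Then $2\nu Y\le2\nu Y_0\le1$.
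\end{proof}

\begin{lem}\label{L3}
One has $W\ge\max\{2Y^2,Y^4/2\}$. If $Y\ge2$, then also $\nu\le e^{-Y}$ and
\[
W>\Psi(Y):=\frac{49}5\Big(Y-\frac43\Big)^3-\frac34Y^3-\frac{27}4Y+\frac{54}Y .
\]
\end{lem}

\begin{proof}
Since $(i+2)(j+2)\ge2(i+j+2)$, every Taylor coefficient of $Y_0+2Y_0^2$ is at most $1$. So $Y+2Y^2\le1/\nu$, that is, $W\ge2Y^2$. This settles the case $Y\le2$.

Let $Y\ge2$ and put $z:=\nu(2Y+1)\le1/Y\le1/2$. From $G\ge0$ we get $e^{1+Y}\le e^z/\nu$, and in particular $\nu\le e^{-Y}$. Since $e^z\le1+z+\frac35z^2$,
\[
W\ge e^{1+Y}-3Y-\tfrac52 .
\]
We now use that $e^h$ dominates its Taylor polynomials of odd degree. With $h=Y-3\ge-1$ and $e^4>54$,
\[
e^{1+Y}-3Y-\tfrac52-\tfrac12Y^4\ge2-3h+3h^3+h^4\big(\tfrac74+\tfrac9{20}h\big)>0 .
\]
It remains to show that $e^{1+Y}>\Psi_1:=\Psi+3Y+\frac52$. On $[2,3]$ the function $\Psi_1$ is convex, with $\Psi_1(2)<20$ and $\Psi_1(3)<40$, so $\Psi_1<20(Y-1)<e^{1+Y}$. For $h=Y-4\ge-1$ we have $\frac1Y\le\frac14-\frac h{16}+\frac{h^2}{48}$, whence $\Psi_1\le139+166h+71h^2+\frac{181}{20}h^3$. As $e^5>148$, it follows that $e^{1+Y}-\Psi_1\ge9-18h+15h^3>0$.
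\end{proof}

\section{Positive critical points: proof of Theorems \ref{T1} and \ref{T2}}

\subsection{A barrier for the linearized equation}

\begin{prop}\label{P}
Let $u$ be any positive radial solution of \eqref{eq}, and let $w$ be the radial solution of $\Delta w+f'(u)w=0$ with $w(0)=1$. Then $w<0$ and $w'<0$ for all large $r$.
\end{prop}

\begin{proof}
Since $\ddot p+r^2f'(u)p=2\dot p$, the function $v:=w/p$ solves $\ddot v+2k\dot v+2kv=0$. Put
\[
U:=-p^2(\dot v+v)=p\big[(k-1)w-\dot w\big].
\]
The sign of $U$ is an infinitesimal form of the separation property of Peletier and Serrin \cite{PS}; the function $U/p$ also appears in \cite{CZZ}. We have $\dot U=-p^2\dot v$, and $U>0$ near $t=-\infty$. As long as $U>0$, the function $\xi:=-\dot U/U$ satisfies
\[
\dot\xi=\xi^2+2k(1+\xi),\qquad \xi=-2+O(r^2)\ \text{ as }t\to-\infty .
\]
We construct a locally bounded, piecewise $C^1$ function $\bar\xi$ on $\R$, with at most one jump, which is upward, such that
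\[
\mathcal R:=\bar\xi^2+2k(1+\bar\xi)-\dot{\bar\xi}\le0 .
\]

\smallskip\noindent\emph{Step 1: the inner region.} Define
\[
b(D):=\frac{\min\{5D,\,1+4D\}}{18},\qquad
\varphi(D):=\begin{cases}(1-D+D^3/3)^{-1},&D\le1,\\ 3,&D\ge1.\end{cases}
\]
On $[0,2]$ we have $D/4\le b\le1/2$ and $1\le\varphi\le3$. Let $t_1$ be the time before $t_0$ at which the increasing function $bX$ equals $1/4$; if there is none, let $t_1:=t_0$. For $t\le t_1$ set
\[
\bar\xi:=\lambda X-\varphi k,\qquad\lambda:=(1-bX)^{-1}.
\]
By \eqref{red} and $\Gamma\ge0$,
\begin{align*}
\frac{\mathcal R}k\le{}&2-2(1-D)\varphi-X\big[2\lambda(\varphi-1)+\lambda^2+\varphi-(2-D)\varphi'\big]\\
&+k(\varphi^2-\varphi-D\varphi')-b'\lambda^2X^3W .
\end{align*}
Using $\lambda^2\ge2\lambda-1$ and $\lambda\ge1+bX$, we obtain $\mathcal R\le kT$, where
\begin{align*}
T:={}&2-2(1-D)\varphi-X\big[3\varphi-1-(2-D)\varphi'\big]+k(\varphi^2-\varphi-D\varphi')\\
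&-2\varphi bX^2-b'(1+2bX)X^3W .
\end{align*}
We claim that $T<0$.

\smallskip
Suppose first that $D<1$. Then $2-2(1-D)\varphi=\frac23D^3\varphi$ and $\varphi^2-\varphi-D\varphi'=\frac23D^3\varphi^2$, while
\[
3\varphi-1-(2-D)\varphi'=D^2\varphi^2\big(1-\tfrac23D+\tfrac23D^2-\tfrac19D^4\big)\ge\tfrac45D^2\varphi^2 .
\]
Put $z:=5/(6Y^2)$. Since $k\le2\nu$ and $W\ge Y^4/2$,
\[
\frac T{XD^2}\le-\frac45\Big(1-\frac53\nu Y\Big)\varphi^2+\frac23Y(1-z)\varphi-\frac5{36}Y^2 .
\]
If $z\ge1$ this is negative, because $\nu Y\le1/2$. If $z<1$, it suffices that the discriminant in $\varphi$ be negative, which means $\nu Y^3+z/2<1$. For $Y\ge2$, Lemma \ref{L3} gives $\nu Y^3\le2Y^2/(2+Y^3)\le4/5$, and $z/2\le5/48$. For $\sqrt{5/6}\le Y\le2$ it gives $\nu Y^3\le Y^2/(1+2Y)\le2Y/5$, and the convex function $2Y/5+5/(12Y^2)$ is less than $1$ at both endpoints.

\smallskip
Suppose now that $D>1$. Then
\[
T\le6D-4-8X+6k-\tfrac32DX^2-\tfrac29\big(1+\tfrac12DX\big)X^3W .
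\]
If $Y\le1$, then $X\ge1$, and $T<0$ because $D+k<2$. If $1\le Y\le2$, then $X\ge D/2$ and $\nu\le1/3$, so $T<(2-D)(6\nu-2)\le0$. If $Y\ge2$, put $q:=1/D$, so that
\[
\frac T{X^3}\le Y^2\big[(6Y-8)q^2-4Yq^3\big]+6kY^3q^3-\frac32Y-\frac29W-\frac{D^2W}{9Y}.
\]
Here $k\le\nu\le2/Y^4$. Also $D^2\ge3(1-q^3)$, since $\min(D^2+3D^{-3})=\frac53(\frac92)^{2/5}>3$. Using $W\ge Y^4/2$ in the last term, we find
\[
\frac T{X^3}\le Y^2\Big[(6Y-8)q^2-\frac{23}6Yq^3\Big]-\frac{Y^3}6-\frac32Y+\frac{12}Y-\frac29W .
\]
The maximum of the first term over $q>0$ is $\frac{1152}{529}(Y-\frac43)^3$, and $\frac{1152}{529}<\frac29\cdot\frac{49}5$. Thus $T/X^3\le\frac29(\Psi-W)<0$ by Lemma \ref{L3}. The claim is proved.

\smallskip\noindent\emph{Step 2: the interval $(t_1,t_0]$, if it is not empty.} Here $bX\ge1/4$, so $X\ge1/2$. Set $\bar\xi:=\frac43X-\phi k$, with $\phi=1$ if $D(t_1)<1$ and $\phi=3$ otherwise. Any jump at $t_1$ is upward. By \eqref{sys} and \eqref{out},
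\[
\mathcal R\le\tfrac49X^2-2\phi\,m(X)+k\Big[2+2\phi-\frac{17\phi-4}3X\Big]+\phi(\phi-3)k^2 .
\]
If $\phi=1$, then $X\ge9/10$, and
\[
\mathcal R\le\big(\tfrac49-\tfrac{10}{17}\big)X^2+k\big(\tfrac1{10}-2k\big)<0 .
\]
If $\phi=3$, then $m(X)\ge X^2/13$, and
\[
\mathcal R\le-\tfrac1{234}+k\big(8-\tfrac{47}3X\big).
\]
The last term is positive only if $X<24/47$. In that case $bX\ge1/4$ forces $D>39/20$. Hence $Y>2$, $\nu\le1/10$ and $k<1/200$, so the term is below $1/1200$. Again $\mathcal R<0$.

\smallskip\noindent\emph{Step 3: the outer region.} Let $X_*:=\max\{X_0,1/2\}$. The construction so far gives $\bar\xi(t_0)=X_0/(1-b_0X_0)$ for some $0<b_0\le1/(4X_*)$. Put $X_1:=1/(4b_0)\ge X_*$, and for $t\ge t_0$ set
\[
\bar\xi:=\frac X{1-b_0X}\quad\text{while }X\le X_1,\qquad \bar\xi:=2X-\frac23X_1\quad\text{when }X\ge X_1 .
\]
This function is continuous. On the first piece $\mathcal R=k(2+2\bar\xi-\bar\xi^2/X)\le0$, since $k\le0$ and $\bar\xi\le\frac43X$.

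On the second piece put $\tau:=X_1/X\in(0,1]$ and $y:=1/X\in(0,2\tau]$. By Lemma \ref{L1},
\[
-\frac{\mathcal R}{2X^2}\ge(1-\tau^2)\,\frac{5-2y}{5+4y}\Big(y+1-\frac23\tau\Big)-\Big(1-\frac43\tau+\frac29\tau^2\Big).
\]
The right-hand side is concave in $y\ge0$, because $1-\frac23\tau<\frac54$. Its values at $y=0$ and $y=2\tau$ are
\[
\frac\tau9\,(6-11\tau+6\tau^2)\qquad\text{and}\qquad\frac{\tau\,(12-7\tau-40\tau^2+48\tau^3)}{9(5+8\tau)} .
\]
Both are positive, the second because $40\tau^2-48\tau^3\le1000/243<5$. So $\mathcal R\le0$.

\smallskip\noindent\emph{Step 4: comparison.} We have
\[
\frac d{dt}(\xi-\bar\xi)=(\xi+\bar\xi+2k)(\xi-\bar\xi)+\mathcal R ,
\]
and both $\xi-\bar\xi$ and $\xi+\bar\xi+2k$ are $O(r^2)$ at $-\infty$. Since $\mathcal R<0$ in Step 1, we get $\xi<\bar\xi$ as long as $U>0$. As $\frac d{dt}\log U=-\xi$, the function $U$ is positive on all of $\R$.

Choose $R>e^{t_0}$ with $f'(u)<-(a-1)/2$ on $[R,\infty)$. On this half-line a solution of the linearized equation either tends to $0$ together with its derivative, or eventually has the same sign as its derivative. We cannot have $w,w'>0$ there, since this would give $U<0$.

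Suppose that $w,w'\to0$. Let $w_+$ be the solution with $w_+(R)=w_+'(R)=1$, so that $w_+,w_+'\to+\infty$. For small $\delta>0$, the solution $w+\delta w_+$ still satisfies $U>0$ and $\xi<\bar\xi$ at $r=R$, and therefore for all $r\ge R$. But it is eventually positive and increasing, a contradiction. Hence $w,w'<0$ for large $r$.
\end{proof}

\subsection{Uniqueness and nondegeneracy}

We apply the classical shooting argument, as in \cite{Kw,McL}. Let $u(r,\alpha)$ be the radial solution of $\Delta u+f(u)=0$ with $u(0)=\alpha>0$. Its energy $u'^2+e^{u^2}-1-au^2$ is nonincreasing. Let $\mathcal S_-$ be the set of $\alpha$ for which $u$ has a zero, and $\mathcal S_+$ the set of $\alpha$ for which the energy takes a negative value before any zero of $u$. These sets are open and disjoint.

If $\alpha\notin\mathcal S_+$, then $f(\alpha)>0$, and $u$ decreases as long as it is positive: at a first critical point we would have $f(u)\le0$, and hence negative energy. Thus the remaining set $\mathcal S_0$ consists exactly of the heights of the solutions that decrease to $0$ at infinity. These are the positive radial solutions of \eqref{eq}.

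Let $\alpha_0\in\mathcal S_0$. By Proposition \ref{P} there is $R$ such that $w(R),w'(R)<0$ and $f'<0$ on $[0,2u(R,\alpha_0)]$. For $\alpha\ne\alpha_0$ close to $\alpha_0$, the function $z:=u(\cdot,\alpha)-u(\cdot,\alpha_0)$ and its derivative have the sign of $\alpha_0-\alpha$ at $r=R$. Since
\[
(rz')'=-r\big[f(u(\cdot,\alpha))-f(u(\cdot,\alpha_0))\big],
\]
$|z|$ increases beyond $R$ as long as $u(\cdot,\alpha)$ is positive and decreasing. If $\alpha>\alpha_0$, this forces a zero, so $\alpha\in\mathcal S_-$. If $\alpha<\alpha_0$, it prevents $u(\cdot,\alpha)$ from decreasing to $0$, so $\alpha\in\mathcal S_+$.

Hence the closed set $\mathcal S_0$ is discrete. The interval between two consecutive points of $\mathcal S_0$ would be the disjoint union of two nonempty open sets. Therefore $\mathcal S_0$ has at most one point.

Proposition \ref{P} also shows that the linearized operator has no radial kernel. In the first angular mode it annihilates the positive function $-u'$. So $0$ is the lowest eigenvalue in that mode and is simple, and all higher modes are strictly positive. This proves nondegeneracy.

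\subsection{Every positive critical point is an extremal}

Set $A(\beta):=\sigma_\beta/\beta$. Expanding the exponential in \eqref{AT} shows that $A$ is convex and that $(A(\beta)-1)/\beta$ is positive and nondecreasing. Since $\sigma_{4\pi}=\infty$, monotone convergence gives $A(\beta)\to\infty$ as $\beta\uparrow4\pi$. So $A$ is an increasing bijection of $(0,4\pi)$ onto $(1,\infty)$. We denote its concave inverse by $\beta(a)$.

Let $\beta>0$, let $u$ be a nonnegative critical point of $Q_\beta$ on $\{\|\nabla u\|_2=1\}$, and put $v:=\sqrt\beta\,u$. For some multiplier $\Lambda$,
\[
-\Lambda\Delta v=ve^{v^2}-av,\qquad a:=Q_\beta(u)/\beta>1 .
\]
Testing with $v$ gives $\Lambda\beta=\int(v^2e^{v^2}-e^{v^2}+1)\,dx>0$. Hence $v(\sqrt\Lambda\,\cdot)$ is a solution of \eqref{eq} with Dirichlet energy $\beta$, and it is positive by the maximum principle.

Given $a>1$, apply this to a nonnegative maximizer for $\sigma_{\beta(a)}$. Such a maximizer exists by \cite[Theorem 1.1]{CST}, and it has $\|\nabla u\|_2=1$ because $Q_\beta(cu)$ increases with $c>0$. We obtain a positive solution of \eqref{eq}, necessarily the only one, and
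\[
\|\nabla u_a\|_2^2=\beta(a)<4\pi .
\]
This completes the proof of Theorem \ref{T2}. (Existence was first proved in \cite{RS}, and the link between extremals and least energy solutions is due to Hashizume; see \cite[Lemma 2.1]{CZZ}.)

Now let $u$ be an arbitrary positive critical point. By uniqueness, $\sqrt\beta\,u$ coincides with $u_a$ up to a translation and a dilation, where $a=Q_\beta(u)/\beta$. Thus $\beta=\beta(a)<4\pi$ and $Q_\beta(u)=\beta A(\beta)=\sigma_\beta$. Theorem \ref{T1} follows. \qed

\section{The optimal constant: proof of Theorem \ref{T3}}

By nondegeneracy and the implicit function theorem in $H^2_{rad}(\R^2)$, the map $a\mapsto u_a$ is smooth. By \eqref{Poh} we have $\beta(a)=\int(|\nabla u_a|^2+au_a^2-e^{u_a^2}+1)\,dx$, and $u_a$ is a critical point of this integral. Hence, as in \cite{CZZ},
\begin{equation}\label{der}
\beta'(a)=\|u_a\|_2^2 .
\end{equation}
We expand the right-hand side as $a\to\infty$. Below $u=u_a$, the constants $c,C>0$ do not depend on $a$, and \emph{negligible} means $O(e^{-c\sqrt a})$.

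\subsection{Rough bounds}

By \eqref{CST}, $4\pi-\beta(a)\le C/a$. Concavity and \eqref{der} then give $\|u\|_2^2\le\frac2a(4\pi-\beta(a/2))\le Ca^{-2}$. Also $\pi r^2s\le\|u\|_2^2$, and $\Pi\le a\|u\|_2^2/\pi$ by \eqref{Poh}. Therefore
\begin{equation}\label{rough}
r^2s\le Ca^{-2},\qquad p^2\le C/a\qquad\text{for all }t .
\end{equation}
Now $\int_\R p^2dt=\beta(a)/2\pi\to2$, while $\int_t^\infty p^2dt\le Ca^{-1/2}u(t)$. So for large $a$ there is $t_*<t_0$ with $u(t_*)=a^{1/4}$, and $\int_{-\infty}^{t_*}p^2dt\to2$. Put
\[
P:=p(t_*)^2\le C/a .
\]
For $t\le t_*$ we have $X\le Ca^{-3/4}$, and $\eta$ is negligible. By the definition of $\Gamma$ and \eqref{id},
\[
\Gamma\le-\eta\dot s,\qquad\frac{\nu\Gamma}\theta\le-\frac{d(p^{-2})}{dt}\int_{-\infty}^tp^2\,d\eta .
\]
The integrals of the right-hand sides up to $t_*$ are at most $\int_{\sqrt a}^\infty\eta\,ds$ and $\eta(t_*)$. Since $\Gamma/\theta=\Gamma+\nu\Gamma/\theta$,
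\begin{equation}\label{negl}
\int_{-\infty}^{t_*}\frac\Gamma\theta\,dt\quad\text{is negligible.}
\end{equation}

Because $\dot D\ge H/2\ge p^2/2$, there is $t_2<t_*$ with $D(t_2)=1/2$. On $[t_2,t_*]$ we have $Y\ge ca^{3/4}$, $\nu\le e^{-Y}$ and $dt\le X^{-2}dX\le4Y^2dX$. By \eqref{red} and \eqref{mono}, the variations of $\log H$ and $G$ on this interval are negligible. By \eqref{id}, so is $\log(H/P)$.

At $t_*$ we use $\nu=r^2e^s/((1+\eta)H)$ and $s\le(2-k)/X-Y\le(1+\eta)s$, where $k/X\le4\nu Y$. It follows that, up to a negligible error,
\begin{equation}\label{Gend}
G(t_*)=\log P-1-2t_*-\frac2{X(t_*)} .
\end{equation}

\subsection{The concentration region}

On $(-\infty,t_2]$ we have $D\le1/2$, and $\theta$ increases from $0$ to a value negligibly close to $1$. By \eqref{red} and \eqref{mono},
\begin{equation}\label{theta}
\begin{gathered}
d\log\frac H\theta=\frac D{1-D}\,\frac{d\theta}\theta+O\Big(\frac\Gamma\theta\Big)dt,\qquad D(2-D)=HY,\\
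dG=\frac{\theta HY^2}{(2-D)(1-D)}\,d\theta+O(\theta\Gamma)\,dt .
\end{gathered}
\end{equation}
We iterate these relations, using \eqref{negl} and the integrability of all powers of $Y_0$ on $(0,1)$.

First, they give $H\le2P\theta$, then $D\le CP\theta Y_0$ and $G\le C\theta^2/a$. Hence $Y=Y_0+O(1/a)$ and $H=P\theta(1+O(1/a))$. Inserting this again in \eqref{theta}, we get
\[
D=\tfrac12P\theta Y_0+O(a^{-2}\theta Y_0^2),\qquad \frac H{P\theta}=1+P\big(g-\tfrac12\big)+O(a^{-2}),
\]
and $G=PG_1+O(a^{-2})$, where
\[
g(\theta):=\frac12\int_0^\theta Y_0\,d\theta,\qquad g(1)=\frac12,\qquad G_1(\theta):=\frac12\int_0^\theta\theta^2Y_0^2\,d\theta .
\]
Since $\theta^2Y^2=\theta^2Y_0^2-2Y_0G+O(a^{-2})$, one more integration gives
\[
G(t_*)=PG_1(1)+\frac{P^2}2I+O(a^{-3}),\qquad I:=\int_0^1\Big[\theta^2Y_0^2\Big(g-\frac12+\frac34\theta Y_0\Big)-2Y_0G_1\Big]d\theta .
\]

Let $L:=\theta^2Y_0=-\log(1-\theta)-\theta$. All the following integrals are over $(0,1)$. Directly,
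\[
\int L=\frac12,\qquad\int L^2=\frac56,\qquad\int\frac{L^2}\theta=2\zeta(3)-\frac32 .
\]
Integration by parts, with $L'=\theta/(1-\theta)$, gives
\[
\int\frac{L^2}{\theta^2}=2\!\int L=1,\quad\int\frac{L^3}{\theta^2}=3\!\int L^2=\frac52,\quad\int\frac{L^3}{\theta^3}=\frac32\int\Big(L^2+\frac{L^2}\theta\Big)=3\zeta(3)-1 .
\]
Thus $G_1(1)=1/2$ and $\int2Y_0G_1=1-2\int g\,\theta^2Y_0^2$. Since $2g=\theta-(1-\theta)L/\theta$,
\[
I=\int\Big(\frac32\frac{L^2}\theta+\frac32\frac{L^3}{\theta^2}-\frac34\frac{L^3}{\theta^3}\Big)-\frac32=\frac34\big(1+\zeta(3)\big).
\]
We conclude that
\begin{equation}\label{inner}
G(t_*)=\frac P2+\frac38\big(1+\zeta(3)\big)P^2+O(a^{-3}).
\end{equation}

\subsection{The tail}

Put $\omega:=a-1$, $\rho:=\sqrt\omega\,r$ and $V:=r^2(e^s-1)$, so that $\ddot u=(\rho^2-V)u$. By \eqref{rough},
\[
u\le Ca^{-1/2}\rho^{-1}\quad(\rho\ge1),\qquad u\le Ca^{-1/2}\log(e/\rho)\quad(\rho\le1).
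\]
In particular $\rho_*:=\rho(t_*)$ is negligible. For $\rho_*\le\rho\le1$ we have $s\le Ca^{-1/4}\log(e/\rho)$, and so $e^s\le C\rho^{-1/2}$.

Let $I_0,K_0$ be the modified Bessel functions, evaluated at $\rho$. The preceding bounds give $\int_{t_*}^\infty I_0K_0V\,dt\le Ca^{-2}$. By variation of constants, for $t\ge t_*$,
\[
u=K_0\Big(c_*+\int_{t_*}^tI_0Vu\,dt\Big)+I_0\int_t^\infty K_0Vu\,dt .
\]
The ratio $u/K_0$ is bounded for each fixed $a$, since $V$ decays exponentially in $\rho$. As $I_0/K_0$ is increasing, it follows that $u=c_*K_0(1+O(a^{-2}))$ uniformly for $t\ge t_*$. Differentiating the formula at $t_*$ shows that $c_*^2/P-1$ is negligible.

We now use $K_0=-\log(\rho/2)-\gamma+O(\rho^2|\log\rho|)$ as $\rho\to0$, and the moment
\[
\kappa:=\int_0^\infty K_0(\rho)^4\rho\,d\rho=\frac78\,\zeta(3)
\]
(see \cite{BBBG}). Since $V=\omega^{-1}\rho^2(s+O(s^2e^s))$, evaluating $2u/p$ at $t_*$ gives
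\begin{equation}\label{outer}
2t_*+\frac2{X(t_*)}=\log\frac4\omega-2\gamma+\frac{2\kappa P}\omega+O(a^{-3}).
\end{equation}
Next we integrate \eqref{Poh} over $(t_*,\infty)$. Both $\Pi(t_*)-P$ and the part of $\|u\|_2^2$ coming from $t<t_*$ are negligible. Hence
\begin{equation}\label{mass}
\frac\omega\pi\|u\|_2^2=P+\int_{t_*}^\infty2r^2(e^s-1-s)\,dt+O(a^{-4})=P+\frac{\kappa P^2}\omega+O(a^{-4}).
\end{equation}

\subsection{Matching}

Let $z:=4S/\omega$. Equations \eqref{Gend}, \eqref{inner} and \eqref{outer} give
\[
\log\frac Pz=\frac P2+\frac38\big(1+\zeta(3)\big)P^2+\frac{\kappa}{2S}Pz+O(z^3),
\]
and therefore
\[
P=z+\frac{z^2}2+\Big(\frac34+\frac38\zeta(3)+\frac\kappa{2S}\Big)z^3+O(z^4).
\]
By \eqref{der} and \eqref{mass},
\[
\frac\omega\pi\beta'(a)=z+\frac{z^2}2+3c_3z^3+O(z^4),\qquad c_3:=\frac14+\frac{\zeta(3)}8+\frac{7\zeta(3)}{32S}.
\]
Integrating from $a$ to $\infty$ yields $4\e=z+z^2/4+c_3z^3+O(z^4)$. Inverting this relation,
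\[
a=1+\frac{4S}z=\frac S\e+1+S+(16c_3-1)S\e+O(\e^2).
\]
Since $\sigma_\beta=\beta a=4\pi(1-\e)a$, this is \eqref{exp}. \qed

\section{Final remarks}

\begin{rem}
The function $(1-\beta/4\pi)\sigma_\beta$ tends to $0$ as $\beta\to0$. By \eqref{exp} it tends to $4\pi e^{1-2\gamma}$ from above as $\beta\to4\pi$. So the least constant $C$ for which \eqref{CST} holds on the whole range is strictly larger than the concentration level $4\pi e^{1-2\gamma}$, and equality occurs at some subcritical exponent.
\end{rem}

\begin{rem}
Theorem \ref{T2} extends the equivalence between \eqref{Ruf} and \eqref{CST} to critical points. If $u$ is a positive critical point of Ruf's functional on the unit sphere of $H^1(\R^2)$, then $v=\sqrt{4\pi}\,u$ solves $-\Delta v+v=a^{-1}ve^{v^2}$, with $a>1$ by the Pohozaev identity. Hence $v=u_a(\cdot/\sqrt a)$ up to a translation, and $u$ is a multiple of an Adachi-Tanaka extremal. By \eqref{der}, these critical points correspond one-to-one, up to translations, to the roots of the scalar equation
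\[
\beta(a)+a\beta'(a)=4\pi .
\]
We have not proved that this equation has only one root, so the uniqueness of the extremal in \eqref{Ruf} is not settled here.
\end{rem}

\end{document}
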